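\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Surv}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Linear spread in a spatial host-parasite model with host immunity:\\
A short proof via stationary cut sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the host-parasite model of Franck and Pokalyuk on the integer line.
Parasites perform random walks, and each host absorbs a random number $I$ of them
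before it dies and releases a random number $A$ of new ones. We give a short proof
that, on survival, the infection front has a deterministic, positive and finite
speed. We assume only $\EE[I]<\EE[A]<\infty$ and $\EE[I^2]<\infty$, which is less
than was previously required even for linear bounds on the front. The proof shows
that the jump times of the front eventually coincide with a stationary ergodic
sequence, and then applies Birkhoff's theorem.
\end{abstract}

\section{Introduction}

How fast do parasites invade a population of hosts that defend themselves? Franck
and Pokalyuk \cite{FP} (see also the thesis \cite{F}) proposed the following model
for this question. Hosts sit on the sites of $\Z$ and parasites move as independent
random walks. A parasite that meets a host attacks it and dies. After a random number
of attacks the host dies as well, and new parasites are born in its place.

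The model extends the frog model of Telcs and Wormald \cite{TW}, in which every
attack succeeds and no particle dies. For the frog model, linear growth was proved
by subadditivity, by Alves, Machado and Popov \cite{AMP} in discrete time and by
Ram\'irez and Sidoravicius \cite{RS} in continuous time. In dimension one, Comets,
Quastel and Ram\'irez \cite{CQR07,CQR09} obtained central limit theorems from
regeneration times, after which the particles behind the front never catch up with it.

With immunity, the parasites may die out, and adding parasites need not speed up the
front when each parasite keeps its own path. Franck and Pokalyuk nevertheless prove
linear bounds and a law of large numbers for the front \cite[Theorems 2 and 3]{FP}.
Their proof is the only one we know of. It selects good sites, shows that certain
auxiliary jump times are $\phi$-mixing after conditioning on these sites, and applies
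the subadditive ergodic theorem in a second, monotone construction of the process.
A renewal structure then provides a zero-one law.

We replace these steps by two applications of Birkhoff's theorem to an unconditioned
i.i.d.\ environment indexed by all of $\Z$. The first concerns a stationary upper
bound $\nu_n$ for the time the front needs to move from $n-1$ to $n$. We only need
its mean to be finite, and this reduces to a first passage problem for one random
walk. The second concerns the jump times themselves. With the help of the $\nu_n$ we
define a stationary set of \emph{cut sites}, at which the front forgets its past. We
only need a site to be a cut site with positive probability. No estimate on the gaps
between cut sites, and no independence of these gaps, is required.

Several ingredients come from earlier work. The labelled construction, and the bound
on a jump time by counting the births and the immunities in a window behind the
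front, are from \cite[Proposition 3.3]{FP}, which builds on \cite{CQR07,CQR09}. Cut
sites are a stationary form of the regeneration events in those papers. Coupling with
a stationary sequence through such events is the method of renovating events
\cite{B,FK}; see also \cite{FZ}, and \cite{BSZ} for cut times of random walks in
random environment. What we add are the definitions of $\nu_n$ and of the cut sites,
which make this method apply here. We use no result of these papers. Apart from
elementary facts, the tools are Birkhoff's theorem and Wald's identities.

Section~\ref{sec:model} defines the model and states the results.
Section~\ref{sec:aux} introduces the auxiliary jump times and the cut sites, and
Section~\ref{sec:proofs} deduces the theorems. Section~\ref{sec:constr} contains the
routine checks behind the construction of the process.

\section{Model definition and main results}\label{sec:model}

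\subsection{The infection model}

Let $(A_x)_{x\in\Z}$ be i.i.d.\ copies of an $\N_0$-valued variable $A$, and let
$(I_x)_{x\in\Z}$ be i.i.d.\ copies of an $\N$-valued variable $I$, where
$\N=\{1,2,\dots\}$. For each \emph{label} $p=(x,i)\in\Z\times\N$ let $Y^p$ be a
simple symmetric random walk with jump rate $2$, started at $0$. All these objects
are independent. Throughout the paper we assume
\begin{equation}\label{eq:ass}
\mu_I:=\EE[I]<\mu_A:=\EE[A]<\infty\qquad\text{and}\qquad \EE[I^2]<\infty .
\end{equation}

In the one-sided model there is initially a host at each site $x\ge1$, and there are
$\eta(x)$ parasites at each site $x\le0$. We require that, for some $\theta>0$,
\begin{equation}\label{eq:eta}
f_\theta(\eta):=\sum_{x\le0}\eta(x)e^{\theta x}<\infty .
\end{equation}
A parasite that jumps onto a living host dies. At the $I_x$-th such attack the host
at $x$ dies too, and $A_x$ parasites are born at $x$. We write $\rho_x$ for the time
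at which this happens, and put $\rho_x=0$ for $x\le0$.

The parasites carry the labels $(x,i)$ with $x\le0$, $i\le\eta(x)$ (the \emph{initial
parasites}) and with $x\ge1$, $i\le A_x$ (the \emph{offspring}). The parasite
$p=(x,i)$ is born at $x$ at time $\rho_x$ and then follows $x+Y^p$. Put
\[
\tau_p(n):=\inf\{t\ge0:x+Y^p_t=n\},
\]
and for $n>x$ call $\rho_x+\tau_p(n)$ the \emph{arrival time} of $p$ at $n$. The
process is then determined site by site through the following rule.
\begin{itemize}
\item[(R)] Let $n\ge1$ and $\rho_{n-1}<\infty$. The \emph{candidates} for $n$ are the
parasites born to the left of $n$ that did not die at a site to the left of $n$. The
$I_n$ candidates with the earliest arrival times at $n$ die there, and $\rho_n$ is
the largest of these $I_n$ times. If there are fewer than $I_n$ candidates, they all
die and $\rho_n=\rho_{n+1}=\dots=\infty$.
\end{itemize}
The \emph{front} and the event of \emph{survival} are
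\[
r_t:=\sup\{n\ge0:\rho_n\le t\},\qquad \Surv:=\{\rho_n<\infty\text{ for all }n\}.
\]
Section~\ref{sec:constr} checks that these definitions agree with those of \cite{FP}.

\subsection{Main results on the speed of spread}

\subsubsection{One-sided host population}

We state the results for deterministic $\eta$. By Fubini's theorem they extend to
every random $\eta$ that is independent of the dynamics and satisfies the stated
condition almost surely.

\begin{theorem}\label{thm:ballistic}
Assume \eqref{eq:ass} and \eqref{eq:eta}. There are constants $C_1,C_2$, depending
only on $\theta$ and the laws of $A$ and $I$, such that almost surely on $\Surv$
\[
0<C_1\le\liminf_{t\to\infty}\frac{r_t}{t}\le\limsup_{t\to\infty}\frac{r_t}{t}
\le C_2<\infty .
\]
\end{theorem}

The lower bound comes from the auxiliary jump times, and the upper bound from a first
moment computation. The main result is the law of large numbers.

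\begin{theorem}\label{thm:lln}
Assume \eqref{eq:ass}. There is a constant $\gamma\in(0,\infty)$, depending only on
the laws of $A$ and $I$, with the following property. If $f_\theta(\eta)<\infty$ for
all $\theta>0$, in particular if there are finitely many initial parasites, then
almost surely on $\Surv$
\[
\lim_{t\to\infty}\frac{r_t}{t}=\gamma .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:ballistic} contains \cite[Theorem 2]{FP}, which assumes
$\EE[I^{2\alpha}]<\infty$ for some $\alpha>1$. Theorem~\ref{thm:lln} contains
\cite[Theorem 3]{FP}, which treats $\eta=A\delta_0$ and assumes
$\alpha>(3+\sqrt{11})/2$, more than four moments of $A$, and $\PP(A-I\ge4)>0$. The
inequality $\mu_I<\mu_A$ is implicit there, since otherwise the survival event on
which one conditions has probability zero.
\end{remark}

\subsubsection{Two-sided host population}

The same estimates give \cite[Theorem 4]{FP}, where $\alpha>3$ is assumed. This
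application is not needed for Theorems~\ref{thm:ballistic} and~\ref{thm:lln}.

\begin{theorem}\label{thm:two}
Assume \eqref{eq:ass}. Start with $A_0$ parasites at $0$ and a host at every other
site of $\Z$. There is a $v>0$ such that, with positive probability, the parasites
survive and for every $t\ge0$ all hosts in $[-vt,vt]$ are dead at time $t$.
\end{theorem}

\section{Auxiliary jump times and cut sites}\label{sec:aux}

The variables $\xi_x:=(A_x,I_x,(Y^{(x,i)})_{i\in\N})$, $x\in\Z$, are i.i.d. Call a
sequence $(X_n)_{n\in\Z}$ \emph{covariant} if $X_n=g((\xi_{n+x})_{x\in\Z})$ for a
single measurable function $g\ge0$. For such a sequence Birkhoff's ergodic theorem
gives, almost surely,
\begin{equation}\label{eq:birk}
\lim_{n\to\infty}\frac1n\sum_{j=1}^nX_j=\lim_{n\to\infty}\frac1n\sum_{j=1}^nX_{1-j}
=\EE[X_0]\in[0,\infty].
\end{equation}

For $p=(x,i)$ and $n>x$, define the \emph{crossing time}
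$e_p(n):=\tau_p(n)-\tau_p(n-1)$. By the strong Markov property and recurrence, the
crossing times are i.i.d., positive and finite. Their law is continuous and has
unbounded support. Rule (R) uses the walks only through these variables.

\subsection{Construction of the auxiliary jump times and the cut sites}

By \eqref{eq:ass} we can fix $q\in(0,1)$ and $M\in\N$ such that
\[
\mu:=q\,\EE[A\wedge M]-\mu_I>0 .
\]
Put $b:=4/(1-q)^2$. The two definitions below do not involve $\eta$. They use the
offspring numbers $A_x$ at all sites $x\in\Z$, including the negative ones.

\begin{definition}\label{def:nu}
Let $L\in\N$. A site $n\in\Z$ is \emph{$L$-good} if, for some $k\in\{1,\dots,L\}$,
\begin{equation}\label{eq:good}
\#\{p=(x,i):\ n-k\le x<n,\ i\le A_x,\ \tau_p(n)\le bL^2\}\ \ge\ I_{n-k+1}+\dots+I_n .
\end{equation}
Let $K_n$ be the least $L$ for which $n$ is $L$-good. The \emph{auxiliary jump time}
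at $n$ is $\nu_n:=bK_n^2$.
\end{definition}

For $m\in\Z$, the \emph{process restarted at $m$} begins at time $0$ with hosts at
the sites $x>m$ and with only the parasites $(m,i)$, $i\le A_m$. It is built by (R)
from the same random variables as the original process. We write $\rho^m_n$,
$n\ge m$, for its infection times, so that $\rho^m_m=0$, and $\Surv_m$ for its
survival event. The process restarted at $0$ is the one with $\eta=A_0\delta_0$.
Hence it has every almost sure property that holds for each $\eta=a\delta_0$,
$a\in\N_0$.

\begin{definition}\label{def:cut}
A site $m\in\Z$ is a \emph{cut site} if $\Surv_m$ occurs and
\begin{equation}\label{eq:cut}
\tau_p(n)>\nu_{x+1}+\dots+\nu_m+\rho^m_n
\end{equation}
for all $n>m$ and all $p=(x,i)$ with $x<m$ and $i\le A_x$.
\end{definition}

The right side of \eqref{eq:cut} allows the front time $\nu_j$ for each step up to
$m$, and lets it move like the restarted process afterwards. The inequality says
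that $p$ is late at $n$ even against this schedule. The sequence $(\nu_n)$ and the
indicator function of the set of cut sites are both covariant.

\subsection{Auxiliary results}

Let $T_d$ be the hitting time of $d\in\N$ by a simple symmetric random walk with rate
$2$ started at $0$. Put $\lambda(s):=2(\cosh s-1)$.

\begin{lemma}\label{lem:rw}
The following hold for all $d\in\N$.
\begin{itemize}
\item[(a)] $\EE[e^{-\lambda(s)T_d}]=e^{-sd}$ for $s>0$.
\item[(b)] $\PP(T_d>t)\le 2d/\sqrt t$ for $t>0$.
\item[(c)] For each $C>0$ there is a $c>0$, not depending on $d$, with
$\PP(T_d\le Cd)\le e^{-cd}$.
\end{itemize}
\end{lemma}

The next two statements show that the front moves at least linearly. The second
moment of $I$ is used only to prove the first.

\begin{lemma}\label{lem:mean}
$\EE[\nu_0]<\infty$.
\end{lemma}

\begin{proposition}\label{prop:bound}
Assume \eqref{eq:eta}. Almost surely on $\Surv$ there is an $N\ge1$ such that
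$\rho_n-\rho_{n-1}\le\nu_n$ for all $n>N$. Consequently
$\limsup_{n\to\infty}\rho_n/n\le\EE[\nu_0]$ almost surely on $\Surv$.
\end{proposition}

The last two show that cut sites exist and that the front forgets its past at them.

\begin{lemma}\label{lem:cut}
$\PP(\Surv_0)>0$ and $\PP(0\text{ is a cut site})>0$.
\end{lemma}

\begin{proposition}\label{prop:forget}
Assume $f_\theta(\eta)<\infty$ for all $\theta>0$. Almost surely on $\Surv$, every
sufficiently large cut site $m$ satisfies $\rho_n=\rho_m+\rho^m_n$ for all $n\ge m$.
\end{proposition}

\subsection{Proofs of the auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:rw}]
For a walk $Y$, the martingale $\exp(sY_t-\lambda(s)t)$ is bounded up to time $T_d$,
so optional stopping gives (a). For (b), choose $s$ with $\lambda(s)=1/t$. Since
$\lambda(s)\ge s^2$,
\[
(1-e^{-1})\,\PP(T_d>t)\le\EE[1-e^{-T_d/t}]=1-e^{-sd}\le d/\sqrt t .
\]
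For (c), Markov's inequality gives $\PP(T_d\le Cd)\le e^{(C\lambda(s)-s)d}$, and
$C\lambda(s)<s$ for small $s>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Fix $L$. For $1\le j\le L$ let $F_j$ be the number of $i\le A_{-j}$ with
$\tau_{(-j,i)}(0)\le bL^2$. By Lemma~\ref{lem:rw}(b), each of these walks satisfies
this inequality with probability at least $1-2/\sqrt b=q$. So the variables
$F_j-I_{1-j}$, $1\le j\le L$, are independent, and each stochastically dominates
\[
Z:=\operatorname{Bin}(A\wedge M,q)-I ,
\]
where the two terms are independent. The law of $Z$ does not depend on $L$. Let
$(S_k)$ be a random walk with $S_0=0$ and steps distributed as $Z$, and let
$\sigma:=\inf\{k\ge1:S_k\ge0\}$. If $K_0>L$, then $0$ is not $L$-good, so
\[
\PP(K_0>L)\le\PP\Big(\sum_{j=1}^k(F_j-I_{1-j})<0\text{ for all }1\le k\le L\Big)
\le\PP(\sigma>L).
\]
Thus $\EE[\nu_0]\le b\,\EE[\sigma^2]$.

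The finiteness of $\EE[\sigma^2]$ is classical \cite{G}, and we include the argument.
The step $Z$ is at most $M$, and has mean $\mu>0$ and finite variance $V$. The
bounded stopping time $\sigma_n:=\sigma\wedge n$ satisfies $S_{\sigma_n}\le M$.
Wald's two identities give
\[
\mu\,\EE[\sigma_n]=\EE[S_{\sigma_n}]\le M,\qquad
\EE[(S_{\sigma_n}-\mu\sigma_n)^2]=V\,\EE[\sigma_n]\le VM/\mu .
\]
Since $\mu\sigma_n\le M+|S_{\sigma_n}-\mu\sigma_n|$, we obtain
$\mu\,\EE[\sigma_n^2]^{1/2}\le M+\sqrt{VM/\mu}$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
We have $\sum_{n\ge1}\PP(K_n\ge n)=\EE[K_0]<\infty$. By the Borel--Cantelli lemma
there is almost surely an $N\ge1$ with $K_n<n$ for all $n>N$. Suppose that $\Surv$
occurs, let $n>N$, and choose $k\le K_n$ such that \eqref{eq:good} holds with
$L=K_n$. As $n-k\ge1$, the labels counted in \eqref{eq:good} are offspring born by
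time $\rho_{n-1}$. Their arrival times at $n$ are therefore at most
$\rho_{n-1}+\nu_n$. They can die only to the right of $n-k$, so at most
$I_{n-k+1}+\dots+I_{n-1}$ of them die to the left of $n$. At least $I_n$ of them are
thus candidates for $n$, and $\rho_n\le\rho_{n-1}+\nu_n$. The second claim follows
from \eqref{eq:birk}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $W_n:=\sum_{j=1}^n(A_{j-1}-I_j)$ for $n\ge0$. Counting candidates in (R) shows
that $\Surv_m=\{W_n\ge W_m\text{ for all }n>m\}$ for $m\ge0$. Since $W_n\to\infty$
almost surely, $W$ attains its minimum, so one of the events $\Surv_m$ occurs. They
all have the same probability, hence $\PP(\Surv_0)>0$.

Let $\mathcal G$ be the $\sigma$-field generated by all $A_x$, all $I_x$ and all
crossing times \emph{except} the $e_p(1)$ with $p=(x,i)$, $x<0$. For $j\le0$, the
variable $\nu_j$ uses no crossing time beyond site $0$. The process restarted at $0$
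uses no label with $x<0$. So both are $\mathcal G$-measurable. By \eqref{eq:birk},
Lemma~\ref{lem:mean} and Proposition~\ref{prop:bound}, almost surely on $\Surv_0$
there is a finite $\mathcal G$-measurable $C\in\N$ such that
\[
\nu_{x+1}+\dots+\nu_0+\rho^0_n\le C|x|+Cn=C(n-x)\qquad\text{for all }x<0<n .
\]

For $D\in\N$ let $\Pi_D$ be the $\mathcal G$-measurable set of pairs $(p,n)$, with
$p=(x,i)$, $x<0<n$ and $i\le A_x$, for which
\[
\tau_p(n)-e_p(1)\le D(n-x).
\]
The left side has the law of $T_{n-x-1}$, and $n-x\le2(n-x-1)$. By
Lemma~\ref{lem:rw}(c) there is a $c>0$ with
$\EE[\#\Pi_D]\le\mu_A\sum_{x<0<n}e^{-c(n-x-1)}<\infty$. So almost surely all the sets
$\Pi_D$ are finite.

On $\Surv_0$, the inequality \eqref{eq:cut} with $m=0$ holds automatically for the
pairs outside $\Pi_C$. For the finitely many pairs $(p,n)\in\Pi_C$ it holds as soon
as $e_p(1)>C(n-x)$. Given $\mathcal G$, these $e_p(1)$ are independent and have
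unbounded support. Hence $\PP(0\text{ is a cut site}\mid\mathcal G)>0$ almost surely
on $\Surv_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forget}]
We work on $\Surv$ and take $N$ from Proposition~\ref{prop:bound}. Call a parasite
\emph{early} if it is born to the left of $N$. We claim that only finitely many early
parasites ever die. This is trivial if there are finitely many initial parasites. In
general, Proposition~\ref{prop:bound} gives a random $C\in\N$ with $\rho_n\le Cn$ for
all $n\ge1$. If an initial parasite $p=(x,i)$ dies at $n$, then
$\tau_p(n)\le\rho_n\le C(n-x)$. For each fixed $C$, the expected number of pairs
$(p,n)$ with $\tau_p(n)\le C(n-x)$ is at most $f_c(\eta)\sum_{n\ge1}e^{-cn}<\infty$,
by Lemma~\ref{lem:rw}(c). This proves the claim. So there is an $N'\ge N$ such that
no early parasite dies to the right of $N'$.

Let $m\ge N'$ be a cut site. We show by induction on $n>m$ that the same parasites
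die at $n$ in the original process and in the process restarted at $m$, and that
$\rho_n=\rho_m+\rho^m_n$. Suppose this holds at all sites strictly between $m$ and
$n$. Then the candidates for $n$ born at sites $x\ge m$ are the same in both
processes, and their arrival times differ by $\rho_m$. In particular
$\rho_n\le\rho_m+\rho^m_n$.

Consider any other candidate $p=(x,i)$, so that $x<m$. If $p$ is early, it does not
die at $n$. If not, then $x\ge N$, and \eqref{eq:cut} and
Proposition~\ref{prop:bound} give
\[
\rho_x+\tau_p(n)>\rho_x+\nu_{x+1}+\dots+\nu_m+\rho^m_n\ge\rho_m+\rho^m_n\ge\rho_n .
\]
Again $p$ does not die at $n$. The parasites that die at $n$ are therefore the $I_n$
earliest candidates born at sites $x\ge m$, which completes the induction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:lln}}

By Lemma~\ref{lem:cut} and \eqref{eq:birk}, the set of cut sites is almost surely
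unbounded in both directions. For $n\in\Z$ let $m(n)$ be the largest cut site
strictly to the left of $n$, and put
\[
\Delta_n:=\rho^{m(n)}_n-\rho^{m(n)}_{n-1}\in(0,\infty).
\]
This sequence is covariant and does not depend on $\eta$. Since $m(n)\to\infty$,
Proposition~\ref{prop:forget} shows that almost surely on $\Surv$
\[
\rho_n-\rho_{n-1}=\Delta_n\qquad\text{for all large }n .
\]
By \eqref{eq:birk}, $\rho_n/n\to\EE[\Delta_0]\in(0,\infty]$ almost surely on $\Surv$.
Apply this to the process restarted at $0$, which survives with positive probability.
Proposition~\ref{prop:bound} then gives $\EE[\Delta_0]\le\EE[\nu_0]<\infty$. Finally,
on $\Surv$ we have $r_t\to\infty$ and
\begin{equation}\label{eq:invert}
\rho_{r_t}\le t<\rho_{r_t+1}.
\end{equation}
Dividing by $r_t$ shows that $r_t/t\to\gamma:=1/\EE[\Delta_0]\in(0,\infty)$. \qed

\subsection{Proof of Theorem~\ref{thm:ballistic}}\label{sec:ball}

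Let $s:=\max\{\theta,\,2+\log(1+\mu_A)\}$ and $\lambda:=\lambda(s)$. Put
$u_n:=\EE[e^{-\lambda\rho_n}]$, with $e^{-\infty}=0$. If $\rho_n$ is finite, it is
the arrival time of a parasite born to the left of $n$. For $x\ge1$, the time
$\rho_x$ is independent of $A_x$ and of the walks $Y^{(x,i)}$. Summing over the
parasites and using Lemma~\ref{lem:rw}(a), we get
\[
u_n\le\sum_{x\le0}\eta(x)e^{-s(n-x)}+\mu_A\sum_{x=1}^{n-1}u_xe^{-s(n-x)} .
\]
By induction $e^{sn}u_n\le f_\theta(\eta)(1+\mu_A)^{n-1}$, so
$u_n\le f_\theta(\eta)e^{-2n}$. Hence
$\PP(\rho_n\le n/\lambda)\le f_\theta(\eta)e^{-n}$, and the Borel--Cantelli lemma
gives
\begin{equation}\label{eq:noexpl}
\liminf_{n\to\infty}\rho_n/n\ge1/\lambda\qquad\text{almost surely}.
\end{equation}
Together with Proposition~\ref{prop:bound} and \eqref{eq:invert}, this proves the
theorem with $C_1=1/\EE[\nu_0]$ and $C_2=\lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:two}}

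As in \cite{FP}, we find an event on which the two fronts do not interact. By
Lemma~\ref{lem:cut} and Proposition~\ref{prop:bound} there is a $C\ge1$ with
$\delta:=\PP(\rho^0_n\le Cn\text{ for all }n\ge1)>0$. Take $c$ from
Lemma~\ref{lem:rw}(c). Since $\mu_A>\mu_I$, there are integers $a>h$ with
$\PP(A=a)>0$ and $\PP(I=h)>0$. Fix $L\ge h$ so large that
$\mu_A\sum_{x\ge L}\sum_{n\ge1}e^{-c(x+n)}<\delta$.

Let $G^+$ be the event that $\rho^L_n\le C(n-L)$ for all $n>L$, and that
$\tau_p(-n)>Cn$ for all $n\ge1$ and all $p=(x,i)$ with $x\ge L$, $i\le A_x$. By a
union bound and the choice of $L$, $\PP(G^+)>0$. Let $G^-$ be its mirror image. Let
$G^0$ be the event that
\begin{itemize}
\item[(i)] $A_x=a$ for $|x|<L$ and $I_x=h$ for $1\le|x|\le L$;
\item[(ii)] the parasites born in $(-L,L)$, on their own, kill all hosts in $[-L,L]$
by time $1$;
\item[(iii)] each of these parasites $p$ satisfies $\tau_p(\pm n)>Cn$ for all $n>L$.
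\end{itemize}
We check that $\PP(G^0)>0$. Given (i), finitely many prescribed jumps achieve (ii).
First, $h$ parasites step to the right from each of $0,\dots,L-1$ in turn. This
leaves $L(a-h)\ge h$ parasites in $[0,L-1]$, and $h$ of them walk to $-1$. Then $h$
parasites step to the left from each of $-1,\dots,-L+1$ in turn. So with positive
probability (i) and (ii) hold and these finitely many walks stay in $[-L,L]$ during
their first unit of time. Choose $n_0\ge L$ with $2\sum_{n>n_0}e^{-c(n-L)}<1$. With
positive probability each walk then rests until time $Cn_0$, and in that case it
satisfies (iii) with positive probability by Lemma~\ref{lem:rw}(c).

The events $G^-,G^0,G^+$ depend on disjoint sets of variables, so their intersection
has positive probability. On this intersection, let the parasites born in $(-L,L)$
attack only the hosts in $[-L,L]$. Let those born at $x\ge L$ attack only the hosts
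to the right of $L$, and symmetrically on the left. Then the hosts at $\pm n$ are
dead by time $1+C(n-L)^+\le Cn$, for every $n\ge1$. By (iii) and the definition of
$G^\pm$, no parasite ever meets a living host that it was forbidden to attack. So
this is the true evolution of the two-sided process. Attacks occur at arbitrarily
late times by \eqref{eq:noexpl}, so the parasites survive, and the theorem holds with
$v=1/C$. \qed

\section{Construction of the process}\label{sec:constr}

We check that (R) is well defined and describes the labelled particle system of
\cite[Section 5.1]{FP}.

By Lemma~\ref{lem:rw}(a), the expected number of initial parasites whose walks reach
site $1$ by time $t$ is at most $e^{\lambda(\theta)t}f_\theta(\eta)<\infty$. So the
arrival times at a site have no finite accumulation point. For the same reason,
removing all sufficiently distant initial parasites does not change the front up to
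time $t$, which is how infinite configurations are treated in \cite{FP}.

The candidates for $n$ and their birth times do not depend on the crossing times
$e_p(n)$. These are independent and have a continuous law, so the arrival times at
$n$ are almost surely distinct. Each candidate for $n$ was born at $n-1$, or is an
initial parasite and $n=1$, or arrived at $n-1$ after $\rho_{n-1}$. Hence
$\rho_n>\rho_{n-1}$ whenever $\rho_{n-1}<\infty$. Hosts never reappear, so a parasite
can die at a site only on its first visit. The host at $n$ is therefore attacked by
the first $I_n$ living parasites to reach it, which is rule (R).

If $\rho_{n-1}<\infty=\rho_n$, then the finitely many remaining parasites all reach
$n$ and die there. If all $\rho_n$ are finite, then $\rho_n\to\infty$ by
\eqref{eq:noexpl}, whose proof uses only (R). In that case some parasite is alive at
every time. Thus, up to a null set, $\Surv$ is the event that the parasite population
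never dies out.

\end{document}
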